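\documentclass{elsart}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{frontmatter}

\title{\bf From Archimedes' principle to the granular clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vibrated mixture of small and large grains of equal mass can oscillate between two compartments. We derive flux equations for this granular clock in which vertical segregation follows from the buoyancy of the large grains. They contain no fitted function or parameter. We prove that, in an explicit range of parameters, every non-uniform initial state approaches a periodic motion. In the same range the motion never stops on any connected network of compartments. For a large size ratio and strong buoyancy we prove the whole sequence of homogeneous, periodic and segregated regimes. The ratio of the two critical energy inputs tends to four. The clock stops through a saddle-node bifurcation on an invariant circle, and its frequency vanishes as a square root whose prefactor we compute.
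\end{abstract}

\begin{keyword}
Granular segregation \sep Granular clock \sep Flux model \sep Global bifurcations
\PACS 45.70.Mg \sep 45.70.Qj \sep 05.45.-a
\end{keyword}
\end{frontmatter}

\section{Introduction}

A granular gas loses energy at every collision and stays fluid only while it is shaken. Its dense regions dissipate more than its dilute ones, so they cool and retain the grains that enter them. The Maxwell demon experiment displays this effect in a box with two communicating compartments: under weak shaking, most grains gather on one side. Eggers \cite{eggers} explained the transition with a flux model, in which each compartment has a temperature fixed by its energy balance and loses grains by effusion.

Lambiotte, Salazar and Brenig \cite{lsb} simulated this experiment with discs of equal mass and two diameters. Between the homogeneous and the asymmetric states they found a periodic regime, the granular clock, which they attributed to the rise of the large discs above the small ones. They reproduced it with empirical equations in which two formal variables stand for vertical segregation. Two problems remained open. One was to express segregation through measurable quantities. The other was the nature of the transition at which the clock stops, where noise prevented a measurement of the frequency.

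Clocks have since been observed with grains of unequal mass \cite{viridi,hou}, and several models describe them. Costantini et al.\ \cite{costantini} and Hou et al.\ \cite{hou} give the two species different temperatures. The model of \cite{costantini}, which has homogeneous compartments and a stochastic thermostat, also oscillates for equal masses. The one-temperature model of Mikkelsen et al.\ \cite{mikkelsen} oscillates for unequal masses and displays a gluing bifurcation \cite{liu,li}. Recently Kono et al.\ \cite{kono} fitted measured escape rates and reproduced the migration of a cluster through up to seven compartments. The phase diagrams in these works rest on numerical integration and local stability analysis. To our knowledge the sequence of regimes has not been proved for any such model, and the segregation mechanism of \cite{lsb} has not been turned into a flux model without free parameters.

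In this work we do both, and we determine how the clock stops. The physical ingredients are known. They are the energy balance of \cite{eggers,mikkelsen,kumaran}, buoyancy in a vibrated bed \cite{shishodia,trujillo}, and the excluded-volume weight of Asakura and Oosawa \cite{ao}. The resulting equations and their global analysis are new.

We consider $K\ge2$ identical compartments that form a connected network in dimension $d=2$ or $3$. Each has floor area $\Omega$ (a length if $d=2$) and no lid. The wall between two neighbours is solid up to the height $h$. Above $h$ it has openings of area $a$ per unit height. The grains are smooth, with common mass $m$, diameters $\sigma_1\ll\sigma_2$ and restitution coefficient $\alpha$. A collision along the unit vector ${\bf n}$ gives
\begin{equation}
{\bf v}_{i,j}'={\bf v}_{i,j}\mp\tfrac12(1+\alpha)\,[{\bf n}\cdot({\bf v}_i-{\bf v}_j)]\,{\bf n}.
\end{equation}
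The floor vibrates symmetrically, with small amplitude and mean square velocity $U^2$. The energy input is compared with gravity $g$ through $\gamma=2\sqrt2\,U^2/(gh)$.

\section{Dynamical regimes}

Let $v$ be the volume of a ball of radius $(\sigma_1+\sigma_2)/2$. Let $s_{ij}$ be $1-\alpha^2$ times the surface of a ball of radius $(\sigma_i+\sigma_j)/2$. For a compartment with $N_1$ small and $N_2$ large grains we set
\begin{equation}
x=\frac{vN_1}{\Omega h},\qquad y=\frac{s_{12}N_2}{\gamma\Omega},\qquad \delta=\frac{s_{11}h}{4\gamma v}.
\label{vars}
\end{equation}
As derived in Section 3.1, its inverse temperature $\beta=mgh/T$ is the unique root of
\begin{equation}
\beta=\delta x+y\,\psi(x\beta),\qquad \psi(t)=\frac1t-\frac1{e^t-1}.
\label{beta}
\end{equation}
With $\eta=x\beta$ and $\zeta=\eta e^{-\beta}$, the outgoing fluxes of small and large grains are
\begin{equation}
F=\frac{x}{\sqrt\beta}\,e^{-\beta},\qquad
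G=\frac{y}{\sqrt\beta}\,\frac{1-e^{-\zeta}}{1-e^{-\eta}}.
\label{flux}
\end{equation}
In the time unit $(\Omega/a)\sqrt{2\pi/(gh)}$, compartment $k$ evolves by
\begin{equation}
\dot x_k=\sum_{l\sim k}(F_l-F_k),\qquad \dot y_k=\sum_{l\sim k}(G_l-G_k),
\label{model}
\end{equation}
where the sums run over its neighbours. All initial populations are positive.

The means $\bar x$ and $\bar y$ over the compartments are conserved. We call $O$ the uniform state $x_k=\bar x$, $y_k=\bar y$. The number $\bar x$ measures buoyancy and does not depend on $\gamma$, while
\[
B=\sqrt{\bar y/\bar x}\;\propto\;\gamma^{-1/2}.
\]
The term $\delta x$ comes from collisions between small grains. The case $\delta=0$ is the limit of a large size ratio.

For $K=2$ we call a periodic orbit a {\em clock orbit} if it has two properties. First, the compartments exchange their contents after half a period. Second, whenever the small grains are equally shared, they are flowing towards the side that holds most of the large grains. The second property is the phase delay seen in \cite{lsb}.

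\medskip\noindent
{\bf Theorem 1.} Let $K=2$ and $\delta=0$. For every sufficiently large $\bar x$ there are critical values $\gamma^*>\gamma^{**}>0$ that separate three regimes.

-{\em Homogeneous regime ($\gamma>\gamma^*$):} $O$ is the only steady state, and it is linearly stable. At $\gamma^*$ a pair of complex eigenvalues crosses the imaginary axis transversally.

-{\em Periodic regime ($\gamma^{**}<\gamma<\gamma^*$):} $O$ is the only steady state, and it repels. Every other trajectory approaches a clock orbit.

-{\em Segregated regime ($\gamma\le\gamma^{**}$):} There is no periodic orbit. Every trajectory other than $O$ converges to a non-uniform steady state.

At $\gamma^{**}$ two saddle-nodes lie on an invariant circle. Slightly above $\gamma^{**}$ the periodic orbit is unique and stable. Its angular frequency satisfies
\begin{equation}
\omega^2\sim C\,\frac{\gamma-\gamma^{**}}{\gamma^{**}}\qquad(\gamma\downarrow\gamma^{**}).
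\label{freq}
\end{equation}
Let $B^*$ and $B^{**}$ be the values of $B$ at the two transitions. As $\bar x\to\infty$,
\begin{equation}
B^*\sim\ln\bar x,\qquad
4\bar x^2(B^{**})^{5/2}e^{-B^{**}}\to\sqrt{2/e},\qquad
C\sim\frac{B^{**}}{4e}.
\label{asym}
\end{equation}
In particular $B^{**}\sim2\ln\bar x$ and $\gamma^*/\gamma^{**}\to4$.

\medskip
The existence of the clock does not require these limits, and perpetual motion is not restricted to two compartments.

\medskip\noindent
{\bf Theorem 2.} Let $K\ge2$ and $\delta\ge0$. Put $b_-=B-1/\bar x$ and $b_+=B+K\delta\bar x$. Suppose that
\begin{equation}
\begin{gathered}
\bar x\ge5,\qquad b_-\ge4,\qquad K\delta\bar x\le0.3\,b_-,\\
e^{b_-}\ge2\bar x\,b_-,\qquad 9\,e^{b_+}\le\bar x^2b_+^{5/2}.
\end{gathered}
\label{window}
\end{equation}
Then, on any connected network, $O$ is the only steady state, it repels in all directions, and no other trajectory converges as $t\to\infty$. For $K=2$ every other trajectory approaches a clock orbit.

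\medskip
For example, (\ref{window}) holds for $\bar x=5$, $\delta=0$ and $4.2\le B\le5$. It also holds for $\bar x=10$, $K\delta\bar x\le1$ and $4.7\le B\le6.3$. For $\delta=0$ the conditions do not involve $K$.

In the asymmetric state of \cite{lsb}, the dilute side was rich in large discs. In our model this holds for all parameters.

\medskip\noindent
{\bf Proposition 3.} In any steady state of (\ref{model}), compartments with equal temperatures have equal contents. If $\beta_k>\beta_l$, then $x_k>x_l$ and $y_k/x_k<y_l/x_l$.

\section{Model}

\subsection{Escape rates}

We make three assumptions. The first and the third are the usual ones of flux models \cite{eggers,mikkelsen}.

(i) Dissipation, driving and leakage are weak. Each compartment is then close to equilibrium at one temperature $T$, which is fixed by its energy balance.

(ii) Both packing fractions are small and $N_2\ll N_1$. We keep the number $vn_1$ of small grains displaced by a large one to all orders, since it need not be small when $\sigma_2\gg\sigma_1$.

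(iii) Species $i$ crosses an opening with the effusion flux $n_i(z)\sqrt{T/2\pi m}$, where $n_i(z)$ is its number density at height $z$.

Put $w=e^{-\beta z/h}$. The small grains form an ideal atmosphere, $n_1=N_1\beta w/(\Omega h)$, so that $vn_1=\eta w$. A large grain at height $z$ needs a volume $v$ free of small grains, which has probability $e^{-vn_1(z)}$ \cite{ao}. Multiplying by its Boltzmann factor $w$ and normalizing gives
\begin{equation}
n_2(z)=\frac{N_2\beta}{\Omega h}\,\frac{\eta\,w\,e^{-\eta w}}{1-e^{-\eta}}.
\label{profile}
\end{equation}
The potential $Tvn_1(z)$ exerts the upward force $mg\,vn_1(z)$, which is Archimedes' force. For $\eta>1$ the density of large grains peaks at the height $(h/\beta)\ln\eta$. Vertical segregation is thus governed by a measurable quantity, the number $\eta=vn_1(0)$ of small grains displaced at the floor.

A grain that approaches the floor with speed $c$, while the floor has velocity $V$, gains the energy $2mV(c+V)$. Such impacts occur at a rate proportional to $c+V$. A Maxwellian average to second order in $V$ gives the injected power \cite{kumaran}
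\[
P_{\rm in}=4mU^2\,\Omega\,n_1(0)\sqrt{T/2\pi m}.
\]
A collision with normal relative speed $c$ dissipates $(1-\alpha^2)mc^2/4$, and the normal relative velocity has variance $2T/m$. Hence
\[
P_{\rm out}=\Omega\,T\sqrt{T/\pi m}\int_0^\infty\left(\tfrac12s_{11}n_1^2+s_{12}n_1n_2\right)dz .
\]
Collisions of large grains with the floor and with each other are of higher order in $N_2/N_1$. We have $\int n_1^2\,dz=n_1(0)N_1/(2\Omega)$ and $\int n_1n_2\,dz=n_1(0)N_2\psi(\eta)/\Omega$, because $\psi(\eta)$ is the mean of $w\in[0,1]$ under the weight $e^{-\eta w}$. The balance $P_{\rm in}=P_{\rm out}$ is then Eq.~(\ref{beta}). Its root is unique because this mean decreases with $\eta$.

The fractions of small and large grains above the height $h$ are $e^{-\beta}$ and $(1-e^{-\zeta})/(1-e^{-\eta})$. Assumption (iii) now gives (\ref{flux}) and (\ref{model}).

We write $F=xf$ and $G=yfE$, where $f(\beta)=\beta^{-1/2}e^{-\beta}$ and
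\begin{equation}
E=\frac{\eta/(1-e^{-\eta})}{\zeta/(1-e^{-\zeta})},\qquad
1\le E\le e^\beta,\qquad \frac1E\le e^{-\beta}+\frac1\eta .
\label{E}
\end{equation}
The last bound uses $1-e^{-\zeta}\ge\zeta/(1+\zeta)$.

The factor $E$ is the effect of buoyancy on escape, and there is no clock without it. Indeed, if $E\equiv1$ and $K=2$, then $\Delta=x_1/\bar x-y_1/\bar y$ obeys $\dot\Delta=-(f_1+f_2)\Delta$. A periodic orbit would have to lie on the line $\Delta=0$, which is impossible. This argument holds for any positive rate $f$. It therefore also excludes a clock in the model of \cite{mikkelsen} at equal masses.

\subsection{Steady states and linear stability}

The function $\varphi(t)=t/(e^t-1)$ decreases from $1$ to $0$. The function $\psi$ decreases from $1/2$, while $t\psi=1-\varphi$ increases. Hence $\nu=-t\psi'/\psi$ lies in $(0,1)$. The Taylor series of $e^t$ gives
\begin{equation}
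1-\frac t2\le\varphi<\frac1t,\qquad
\frac1{2+t}\le\psi\le\min\left\{\frac1t,\frac3{6+t}\right\}.
\label{elem}
\end{equation}
We also use
\[
W=\frac1{\psi\,(1-e^{-t})}=\frac{t}{1-(1+t)e^{-t}},\qquad
\chi=\frac{tW'}{W}=\nu-\varphi=1-\frac{t^2}{e^t-1-t}.
\]
The function $\chi$ increases from $-1$ to $1$, and $\chi(3)>3/7$. Consequently $tW(t)$ increases from $2$, and $3W(3)<11.3$. Below, $\nu$ and $\chi$ are evaluated at $\eta$.

Let $\theta=\delta x/\beta<1$ be the share of the dissipation due to collisions between small grains. Eliminating $y$ with (\ref{beta}), and using $W(\eta)\ge\eta$, we get
\begin{align}
G&=(1-\theta)\,\beta^{1/2}(1-e^{-\zeta})\,W(\eta),\label{G}\\
\frac{1-\theta}{G}&\le\Phi(x,\beta)\equiv\frac1{x\beta^{3/2}}+\frac{e^\beta}{x^2\beta^{5/2}}.\label{Phi}
\end{align}
The function $\Phi$ is convex in $\beta$.

A level curve of $F$ can be parametrized by $\beta$:
\begin{equation}
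x=F\beta^{1/2}e^\beta,\quad \zeta=F\beta^{3/2},\quad \eta=F\beta^{3/2}e^\beta,\quad \theta=\delta F\beta^{-1/2}e^\beta .
\label{level}
\end{equation}
Since $\theta$ is convex in $\beta$, the condition $\theta<1$ defines an interval. Along the curve,
\begin{equation}
D\equiv\frac{d\ln G}{d\ln\beta}=\frac12+\frac32\varphi(\zeta)+\Big(\beta+\frac32\Big)\chi-\frac{\theta}{1-\theta}\Big(\beta-\frac12\Big).
\label{D}
\end{equation}

{\em Proof of Proposition 3.} In a steady state, each $F_k$ is the average of the values at the neighbours of $k$. By the maximum principle $F_k$ is independent of $k$, and so is $G_k$. All compartments therefore lie on one curve (\ref{level}). Along it $x$ increases, and
\[
\frac{d\ln E}{d\ln\beta}=\Big(\beta+\frac32\Big)[1-\varphi(\eta)]-\frac32[1-\varphi(\zeta)]>0 .
\]
The claim follows from $y/x=G/(EF)$. \hfill$\Box$

\medskip\noindent
{\bf Lemma 4.} In any steady state the coldest compartment, labelled $c$, satisfies $x_c\ge\bar x$ and $b_-\le\beta_c\le b_+$. If the state is non-uniform and $\theta_c\le0.3$, then the hottest compartment has $\eta<3$, and the common flux satisfies $G<5$.

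{\em Proof.} Proposition 3 gives $\bar x\le x_c\le K\bar x$ and $y_c/x_c\le B^2$. By (\ref{beta}) and (\ref{elem}), $\beta_c\le\delta x_c+B^2/\beta_c$, so $\beta_c\le b_+$. Also $y_k\le\beta_k(2+\eta_k)\le2\beta_c+x_k\beta_c^2$. Averaging over $k$ gives $B^2\le(\beta_c+1/\bar x)^2$, so $\beta_c\ge b_-$.

In a non-uniform state, Rolle's theorem gives a point with $D=0$ on the curve (\ref{level}), between the hottest and the coldest compartments. Suppose that $\eta\ge3$ there. If $\beta\le1/2$, no term of (\ref{D}) is negative. If $\beta>1/2$, then $\theta\le\theta_c$, so $\theta/(1-\theta)\le3/7<\chi$. In both cases $D>0$, a contradiction. Thus $\eta<3$ at that point, and hence in the hottest compartment. There (\ref{G}) gives
\[
G\le\beta^{1/2}e^{-\beta}\,\eta W(\eta)<11.3/\sqrt{2e}<5 .
\]
\hfill$\Box$

We turn to stability. Differentiation of (\ref{beta}) and (\ref{flux}) gives
\begin{equation}
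\begin{aligned}
d\ln\beta&=p\,d\ln x+q\,d\ln y,\\
d\ln F&=d\ln x-(\beta+\tfrac12)\,d\ln\beta,\\
d\ln G&=d\ln y+[\varphi(\zeta)-\varphi(\eta)]\,d\ln x-A\,d\ln\beta,
\end{aligned}
\label{diff}
\end{equation}
where
\[
p=\frac{\theta-(1-\theta)\nu}{1+(1-\theta)\nu},\quad
q=\frac{1-\theta}{1+(1-\theta)\nu},\quad
A=\tfrac12+(\beta-1)\varphi(\zeta)+\varphi(\eta).
\]
In particular $p>-1/2$, $q>0$ and $F_y<0$. The matrix $M=\partial(\ln F,\ln G)/\partial(\ln x,\ln y)$ has entries of order $1+\beta$. Passing through the coordinates $(\ln F,\ln\beta)$ shows that $\det M=qD$. The matrix $J=\partial(F,G)/\partial(x,y)$ therefore has determinant $f^2EqD$ and trace $f\tau$, with
\begin{equation}
\tau=1-(\beta+\tfrac12)\,p+E\,(1-qA).
\label{tau}
\end{equation}

Near $O$, a mode of the network Laplacian with eigenvalue $\lambda>0$ evolves with the matrix $-\lambda J$. So, on any network with $D>0$ at $O$, this state is stable if $\tau>0$ and repels in all directions if $\tau<0$. At $\tau=0$ the eigenvalues are $\pm i\lambda f\sqrt{EqD}$.

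As an illustration, take the composition of \cite{lsb}: $d=2$, $N_1/N_2=5$ and $\sigma_2/\sigma_1=8$. Then $\theta/(1-\theta)=5/(18\psi)$ at $O$. For $\bar x=1$ the formulas give $\tau\approx0.15$ at $\beta=3.5$, $\tau\approx-0.37$ at $\beta=4$, and $D>0.5$ in between. The model thus has an oscillatory instability at this composition. For the ratio $4$, which also oscillated in \cite{lsb}, the same evaluation gives $D<0$. We do not expect assumption (ii) to be adequate at so small a ratio.

\subsection{Proof of Theorem 2}

{\em Behaviour at the boundary.} At fixed parameters, $x$, $y$ and $\beta$ are bounded, and $\beta\ge y\psi(\eta)$. So there are constants $c_1,c_2>0$ with
\[
c_1y\le G\le c_2\sqrt y,\qquad c_1x\le F\le c_2\,x/\sqrt y .
\]
Suppose that the $y_k$ have limits at a finite or infinite time, and that one of these limits is zero. By connectedness, some compartment with limit zero has a neighbour with a positive limit. Its $\dot y_k$ is then eventually positive, which is a contradiction. Once the $y_k$ are bounded below, the same argument applies to the $x_k$.

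Since $G$ is bounded, and $F$ is bounded when $y$ is bounded below, limits at finite times exist. Solutions therefore stay positive for all time, and they can converge only to a steady state with positive populations. For $K=2$ the same bounds show that all trajectories enter a compact rectangle of positive populations.

{\em Uniqueness of the steady state.} Under (\ref{window}), Lemma 4 gives $4\le\beta_c\le b_+$ and $\theta_c\le K\delta\bar x/b_-\le0.3$. Since $e^\beta\beta^{-5/2}$ increases for $\beta>5/2$, we have $\Phi(x_c,\beta_c)\le1/40+1/9<0.14$. Then (\ref{Phi}) gives $G>5$, and by Lemma 4 the state is uniform.

{\em Instability.} At $O$ we have $\beta\ge b_-\ge4$, $\eta\ge5\beta$, $\theta\le0.15$ and $\zeta\le1/2$. Hence $D>0$ by (\ref{D}). Moreover $q>0.85/1.85$ and $A\ge2.75$, so $qA>1.26$. By (\ref{E}), $E\ge\eta/(1+\zeta)\ge10\beta/3$. Therefore
\[
\tau<\frac54+\frac\beta2-0.26\cdot\frac{10\beta}{3}<0 .
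\]
So $O$ repels, and no other trajectory converges.

{\em Two compartments.} From now on $(x,y)$ is the content of the left compartment. A hat denotes the right one, with $\hat x=2\bar x-x$ and $\hat y=2\bar y-y$. Then
\begin{equation}
\dot x=\hat F-F,\qquad \dot y=\hat G-G .
\label{two}
\end{equation}
The limit set of a trajectory other than $O$ is compact and contains no steady state. By the Poincar\'e--Bendixson theorem \cite{perko} it is a periodic orbit, and this orbit surrounds $O$.

Its mirror image under $(x,y)\mapsto(\hat x,\hat y)$ also surrounds $O$ and encloses the same area. Distinct orbits around $O$ are nested, so the two coincide. The mirror map therefore acts on the orbit as a shift by half a period. Finally, $F_y<0$ implies that $\dot x$ has the sign of $y-\bar y$ on the line $x=\bar x$. The orbit is thus a clock orbit. \hfill$\Box$

\subsection{Proof of Theorem 1}

Here $\theta=0$. We write $\ell=\ln\bar x$. The symbols $o(1)$ and $\mathcal O(\cdot)$ refer to $\bar x\to\infty$ and are uniform on the ranges considered.

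Since $\chi>-\varphi(\eta)$ and $\varphi(\zeta)\ge\varphi(\eta)$, Eqs.~(\ref{D}) and (\ref{tau}) give
\begin{align}
D&>\tfrac12-\beta\varphi(\eta),\label{D0}\\
(1+\nu)\tau&=1+(\beta+\tfrac32)\nu+E\left[\tfrac12+\chi-(\beta-1)\varphi(\zeta)\right],\label{tau0}\\
(1+\nu)\tau&>1+E\left[\tfrac12-\beta\varphi(\eta)\right]\qquad\text{if }\beta\le1.\label{tau1}
\end{align}
As $\beta\varphi(\eta)\le\min\{\beta,1/x\}$, we have $D>0$ whenever $\beta\le1/2$ or $x\ge2$.

By (\ref{elem}), $\sqrt{y/x}-1/x\le\beta\le\sqrt{y/x}$. If $x\to\infty$ with $y/x\ge1/16$, then $\eta\to\infty$ and
\begin{equation}
\beta=\sqrt{y/x}+o(1),\quad q=\tfrac12+o(1),\quad G=x\beta^{3/2}(1-e^{-\zeta})(1+o(1)).
\label{dense}
\end{equation}

Finally, $F_x>0>F_y$. The nullcline $\dot x=0$ is therefore a graph $x=\xi(y)$ through $O$, with $\xi'>0$, and $\dot x>0$ to its left. Let $r(y)$ be the value of $\dot y$ on this graph. Its zeros are the steady states. They are finite in number, since $r$ is analytic and does not vanish near $y=0$ or $y=2\bar y$.

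\medskip
{\em Step 1. The first transition.} At $O$ we have $D>0$, and $\beta$ increases from $0$ to $\infty$ with $B$. For $\beta\le1$, (\ref{tau1}) gives $\tau>0$. For $1\le\beta\le\ell$ we have $\zeta\ge\ell$, so $(\beta-1)\varphi(\zeta)<1$. Since also $\chi>1/2$, (\ref{tau0}) gives $\tau>0$ again.

For $\beta\ge\ell$, (\ref{E}) gives $\beta/E=o(1)$, and $d\ln E/d\beta$ is bounded. The quantities $1-\chi$, $1-\nu$ and their derivatives are exponentially small in $\eta$. Hence
\[
R(\beta)\equiv-\frac{(1+\nu)\tau}{E}=(\beta-1)\varphi(\zeta)-\frac32+o(1),
\]
and the derivative of the remainder is also $o(1)$. At a zero of $R$ we have $\varphi(\zeta)\to0$, so $\zeta\to\infty$. Since $-\zeta\varphi'/\varphi=\zeta+\varphi-1$, the derivative of the first term there exceeds $(\beta-1)\varphi(\zeta)(1-1/\beta)(\zeta-1)$, which tends to infinity. So $R'>0$ at every zero.

As $R(\ell)<0$ and $R\to\infty$ for $\beta\to\infty$, there is exactly one zero $\beta^*$, and it is simple. The inequality $\zeta>1$ gives $\ell<\beta^*<\ell+\ln\beta^*$. This defines $\gamma^*$ and proves $B^*\sim\ell$.

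\medskip
{\em Step 2. Non-uniform steady states.} Put
\[
u=4\bar x^2B^{5/2}e^{-B},\qquad G_0(y)=G(0,y)=\sqrt{2y}\,e^{-y/2}.
\]
To leading order, $u$ is the flux $G$ of a cold compartment that holds all the grains. The function $G_0$ has a single critical point, its maximum $u_0=G_0(1)=\sqrt{2/e}$, and $G_0''(1)=-u_0/2$.

Consider a non-uniform steady state whose hot side is the left. By (\ref{D0}), the Rolle point in Lemma 4 has $\beta>1/2$ and $x<2$. Hence $1/2<\hat\beta\le B$, and the left side has $x<2$, $\eta<3$ and $y\le\beta(2+\eta)<5B$.

Lemma 4 and (\ref{Phi}) give $\Phi(\bar x,\hat\beta)>1/5$. But $\Phi(\bar x,\cdot)$ is convex and is $o(1)$ at $1/2$ and at $\ell$. Therefore $B>\ell$ and $\Phi(\bar x,B)=4/u+o(1)>1/5$. Such states thus exist only in the range
\begin{equation}
B\ge\ell,\qquad u\le21,
\label{weak}
\end{equation}
to which we now restrict ourselves. In this range $u$ increases with $\gamma$, $B\ge2\ell$, and $uB/\bar x=o(1)$.

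Equality of the fluxes gives $x/y=(E/\hat E)\,\hat x/\hat y$. Here $E<4$, $\hat y/\hat x\sim B^2$, and $1/\hat E=\mathcal O(1/(\bar xB))$ by (\ref{E}). It follows that
\begin{equation}
x=\mathcal O\big(1/(\bar xB^2)\big),\qquad \eta\,(1+\beta)=\mathcal O(1/\bar x).
\label{small}
\end{equation}
Then (\ref{dense}) gives $\hat\beta=B+o(1)$ and $\hat G=u(1+o(1))$. On the left side, $y=2\beta(1+\mathcal O(\eta))$ and $G=G_0(y)(1+o(1))$. Every such steady state therefore satisfies
\begin{equation}
G_0(y)=u\,(1+o(1)).
\label{match}
\end{equation}

For $u_0/2\le u\le21$ we have $B=\mathcal O(\ell)$, and (\ref{match}) confines $y$ to the interior of $I=[1/20,6]$. On $0\le x\le1$, $y\in I$, we have $\hat\beta=B+\mathcal O(\ell/\bar x)$. The field (\ref{two}) converges there to $(-F,\,u-G)$, together with its derivatives in $x$, $y$ and $u$. Indeed, a derivative of a hatted flux in $x$ or $y$ brings a factor $\mathcal O(\ell/\bar x)$, and the derivatives of $B(u)$ are bounded. The functions $F$ and $G$ are analytic across $x=0$. By the implicit function theorem, $\xi\to0$ and $r\to u-G_0(y)$ on $I$, again with derivatives.

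There is consequently a value $u^{**}=u_0+o(1)$ with the following properties. For $u>u^{**}$, $r$ has no zero in $I$. For $u=u^{**}$ it has one double zero $y_Z=1+o(1)$, at which $r_u\to1$ and $r_{yy}\to u_0/2$. For $u_0/2\le u<u^{**}$ it has two simple zeros, one on each side of $y_Z$.

This defines $\gamma^{**}$ and proves the second limit in (\ref{asym}). Since $B^{**}\ge2\ell>B^*$, we have $\gamma^{**}<\gamma^*$. For $\gamma>\gamma^{**}$, $O$ is the only steady state. Step 1 and the last part of Section 3.3 now give the first two regimes.

\medskip
{\em Step 3. A trapping region.} Let $0<u\le u^{**}$. On the set $x\le\bar x$, $y\le B^2x+2$, we have $\hat y/\hat x\ge B^2-2/\bar x$, and so $\hat\beta\ge B-o(1)$. There (\ref{diff}) and (\ref{dense}) give
\begin{equation}
\hat G\le u\,(1+o(1)),\qquad \hat F,\ \nabla\hat F,\ \nabla\hat G=o(1).
\label{hat}
\end{equation}
In particular $\xi$ and $\xi'$ are $o(1)$ on $[1/20,2]$.

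Keep $y_Z$ fixed, and let $Z=(x_Z,y_Z)$ with $x_Z=\xi(y_Z)$. At $Z$ we have $\dot x=0$ and $\dot y\le0$, with equality only for $u=u^{**}$. This follows from Step 2 if $u\ge u_0/2$, and from (\ref{hat}) otherwise. Define
\[
\Lambda(x)=y_Z+\min\{x-x_Z,\ (x-x_Z)/16\},\qquad
\mathcal S=\{x\le\bar x,\ y\le\Lambda(x)\}.
\]
By (\ref{elem}), every point of $\mathcal S$ satisfies
\begin{equation}
2\beta+x\beta^2/3\le y\le1+x/16+o(1).
\label{hot}
\end{equation}
We claim that the flow crosses the broken line $y=\Lambda(x)$ downwards, except at $Z$ when $u=u^{**}$.

At $(0,1)$ we have $\beta=1/2$. Using $\nu\sim\eta/6$ for small $\eta$, Eq.~(\ref{diff}) gives
\begin{equation}
F_x=u_0,\quad F_y=G_y=0,\quad G_x=\kappa u_0,\quad
\kappa=\frac1{12}+\frac{1-e^{-1/2}}4\approx0.18 .
\label{kappa}
\end{equation}
Along a line of slope $\rho$ through $Z$, the $x$-derivative of $\dot y-\rho\dot x$ is thus close to $u_0(\rho-\kappa)$ for $x\le\varepsilon$, where $\varepsilon$ is small and fixed. Since $1/16<\kappa<1$, we get $\dot y-\rho\dot x<0$ on both branches of the broken line for $x\le\varepsilon$, $x\neq x_Z$.

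For $x\ge\varepsilon$, (\ref{hot}) gives $\beta\le\beta_1$ for some fixed $\beta_1<1/2$. Since $E\ge1$, on the line we have
\[
G-F/16\ge(y-x/16)f(\beta)\ge(1-o(1))f(\beta_1).
\]
Now $f(\beta_1)>f(1/2)=u_0$, whereas $\hat G\le u_0+o(1)$. So $\dot y-\dot x/16<0$, and the claim is proved.

Next we join $\mathcal S$ to $O$ by the curve
\[
\mathcal C:\qquad x=\bar x\,e^{4/B-4/b},\qquad y=b^2x,\qquad \tfrac14\le b\le B .
\]
It starts below the broken line and ends at $O$. On it $x\ge e^{-16}\bar x$, so (\ref{dense}) and (\ref{hat}) apply and $\beta=b+o(1)$. Its slope is $d\ln y/d\ln x=1+b/2$. The flow therefore crosses it downwards if
\begin{equation}
1-\frac{\hat G}{G}>\frac{1+b/2}{E}\left(1-\frac{\hat F}{F}\right).
\label{cross}
\end{equation}
By (\ref{E}), the prefactor on the right is at most $(1+b/2)e^{-b}+o(1)$, which is less than $0.9$.

For $b\le B-40$, (\ref{Phi}) and (\ref{hat}) give
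\[
\hat G/G\le o(1)+5e^{32}(B/b)^{5/2}e^{b-B}.
\]
The last term is convex in $b$. It is $o(1)$ at $b=1/4$ and tends to $5e^{-8}$ at $b=B-40$. So $\hat G/G<0.01$, and (\ref{cross}) holds.

For $B-40\le b<B$, both compartments have $\beta=B+\mathcal O(1)$ and $\zeta=o(1)$, and hence $A\sim B$. The $b$-derivatives of $\ln x$ and $\ln\hat x$ are $\mathcal O(B^{-2})$. Those of $\ln y$ and $-\ln\hat y$ are $(2/B)(1+o(1))$. Integrating (\ref{diff}) from $O$ shows that $\ln(F/\hat F)$ and $\ln(G/\hat G)$ both equal $2(B-b)(1+o(1))$. Thus $1-\hat G/G$ and $1-\hat F/F$ are positive, and their ratio tends to $1$. The prefactor is now $o(1)$, so (\ref{cross}) holds again.

Let $\mathcal R$ be the union of $\mathcal S$ and the points on or below $\mathcal C$. Its right edge is the segment $x=\bar x$, $y<\bar y$, on which $\dot x<0$. Hence no trajectory leaves $\mathcal S$, $\mathcal R$, or their mirror images $\mathcal S'$, $\mathcal R'$.

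\medskip
{\em Step 4. The segregated regime.} We first show that every steady state with $x<\bar x$ and $y>\Lambda(x)$ is a saddle. Steady states with $y\le y_Z$ lie in $\mathcal S$, because $x_Z=o(1)$ and $\xi'=o(1)$ on $[1/20,2]$. So let $y>y_Z$.

If $u\ge u_0/2$, Step 2 gives $r_y>0$. The Jacobian of (\ref{two}) has determinant $-(F_x+\hat F_x)\,r_y$, where $\hat F_x$ is $F_x$ evaluated at $(\hat x,\hat y)$, and this is negative.

If $u<u_0/2$, then (\ref{match}) gives $y>3$, and hence $\beta>1$. The determinant has the sign of that of $\partial(\ln(F/\hat F),\ln(G/\hat G))/\partial(\ln x,\ln y)$. By (\ref{small}) and $y<5B$, this matrix is $M+\mathcal O(1/\bar x)$. Its determinant is $qD+\mathcal O(\beta/\bar x)$, with $q>1/2$ and $D=1/2-\beta+o(1)$. It is again negative.

Now take a trajectory other than $O$. If it meets the line $x=\bar x$, it enters $\mathcal R$ or $\mathcal R'$ and never returns to that line. By symmetry we may assume that it eventually stays in $x<\bar x$. Suppose that its limit set contains a non-stationary point $P$. There are two cases.

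Suppose that the trajectory enters $\mathcal S$. By the Poincar\'e--Bendixson theorem, $\mathcal S$ then contains a closed curve made of trajectories and steady states. The interior of this curve is invariant and lies in the convex set $\mathcal S$. But (\ref{hot}) gives $\beta\le0.6$ in $\mathcal S$. Then (\ref{E}) and (\ref{tau1}) give $\tau>(1-0.1e^{0.6})/2>0.4$. By (\ref{hat}), the divergence of (\ref{two}) is $-f\tau+o(1)<0$. Areas contract, which is a contradiction.

Suppose instead that the trajectory stays above the broken line. Then $P$ lies neither on that line nor on $x=\bar x$, since the flow crosses both. The trajectory meets a short transversal through $P$ repeatedly. An arc between two successive crossings, closed by a piece of the transversal, is a Jordan curve of index $+1$. It lies in the simply connected region $x<\bar x$, $y>\Lambda(x)$, where all steady states have index $-1$. This is again a contradiction.

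The limit set thus consists of steady states. It is connected, so it is a single point. This point is not $O$, which repels. This proves the third regime.

\medskip
{\em Step 5. The second transition.} At $u=u^{**}$ the steady states are $O$, $Z$ and its mirror image $Z'$. The point $Z$ has the eigenvalue $0$, with eigenvector $(\xi',1)$. By (\ref{kappa}), its other eigenvalue is $-u_0+o(1)$, with an eigenvector of slope $\kappa+o(1)$. Since $\xi'=o(1)$, projection on the centre direction multiplies $r_u$ and $r_{yy}$ by $1+o(1)$. The equation on the centre manifold is therefore
\begin{equation}
\dot y=a_1(u-u^{**})+a_2(y-y_Z)^2+\dots,\qquad a_1\to1,\quad a_2\to u_0/4 .
\label{normal}
\end{equation}

At $u=u^{**}$ exactly one trajectory leaves $Z$. It does so along $(\xi',1)$, hence with $\dot x>0$ and to the left of the nullcline. Between $Z$ and $O$ we have $r>0$, so the flow crosses the nullcline only towards its left side. The trajectory therefore keeps $\dot x>0$ while $x<\bar x$. There is no steady state with $x_Z<x<\bar x$, and $O$ repels, so the trajectory reaches $x=\bar x$ with $y>\bar y$. There it enters $\mathcal R'$, and by Step 4 it converges to $Z'$.

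Because $1/16<\kappa<1$, both branches of the strong stable manifold of $Z'$ lie locally outside $\mathcal R'$. The trajectory thus arrives along the centre direction. Together with its mirror image it forms an invariant circle through $Z$ and $Z'$.

We now use the theorem on saddle-node loops \cite[Sec.~12.1]{shilnikov}. Suppose that a saddle-node of the form (\ref{normal}) has a negative transverse eigenvalue, and that its outgoing trajectory returns along the centre direction. Then, for small $u-u^{**}>0$, a single stable cycle attracts a fixed neighbourhood of the loop. Its period is asymptotic to $\pi/\sqrt{a_1a_2(u-u^{**})}$.

We apply this after removing $O$ and identifying mirror points, which turns our circle into such a loop. In the original plane the cycle has twice that period, so $\omega^2\sim a_1a_2(u-u^{**})$. Since $d\ln u/d\ln\gamma=(B-5/2)/2$, we obtain (\ref{freq}) with
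\[
C=\tfrac12a_1a_2\,u^{**}\big(B^{**}-\tfrac52\big)\sim\frac{u_0^2B^{**}}8=\frac{B^{**}}{4e}.
\]

It remains to exclude other cycles. For $u$ slightly above $u^{**}$, any periodic orbit surrounds $O$ and so meets the segment $x=\bar x$, $0<y<\bar y$. It does so in a fixed compact part of the segment, because $O$ and the boundary repel uniformly for $u$ near $u^{**}$. At $u=u^{**}$ every point of this compact set tends to $Z$. By continuity and compactness, for $u$ close to $u^{**}$ each of these points enters the neighbourhood attracted by the cycle. The periodic orbit is therefore unique. \hfill$\Box$

\section{Conclusions}

Buoyancy and inelastic cooling are enough to run a granular clock with equal masses and a single temperature in each compartment. The formal segregation variables of \cite{lsb} are replaced by one measurable number, the number of small grains displaced by a large one. For the resulting equations we have proved the three regimes, the lead of the large grains, the composition of the segregated state, and perpetual motion on arbitrary networks.

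The frequency at the second transition, left undetermined in \cite{lsb}, vanishes in our model continuously and with infinite slope. The amplitude stays large, since almost all grains change sides in each half period. This differs from the gluing bifurcation found for unequal masses \cite{li}, which turns the clock into another periodic state. The exponent $1/2$ is that of any passage near a saddle-node, and it is known for the lifetime of a monodisperse cluster \cite{collapse}. The new facts here are the global connection that makes it the exponent of the clock, and the prefactor. The same geometry suggests a reason for the intermittency seen in \cite{lsb}: just below $\gamma^{**}$, a small fluctuation can trigger a complete reversal. We have not analysed this stochastic problem.

The theorems concern Eqs.~(\ref{model}). We have not estimated the errors of assumptions (i)--(iii), nor compared the model with simulations or experiments. Theorem 2 is explicit, but we give no value for the size of $\bar x$ required in Theorem 1, and the ratio $\gamma^*/\gamma^{**}$ approaches $4$ only logarithmically. We have not decided whether the first transition is hysteretic, whether the cycle is unique far from $\gamma^{**}$, or whether the motion is periodic for $K>2$.

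\end{document}
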